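# Linear kernels beyond excluded topological minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langer, Reidl, Rossmanith and Sikdar proved that every treewidth-bounding problem with finite integer index has a linear kernel on H-topological-minor-free graphs. We strengthen this theorem in three ways.

1. We determine exactly the hereditary graph classes on which it holds. They go well beyond excluded topological minors.
2. We remove the hypothesis of finite integer index for all hereditary CMSO-definable vertex-deletion problems.
3. For deletion to a minor-closed class of bounded treewidth, we make the dependence of the kernel size on H polynomial.

The last proof also gives a polynomial kernel on general graphs for deletion to any hereditary CMSO-definable class of bounded treewidth.

## 1. Introduction

A parameterized graph problem is *treewidth-bounding* if, for some constant t, every yes-instance (G,k) has a set X of O(k) vertices with tw(G−X) ≤ t. Langer et al. [1] proved that such a problem has a linear kernel on H-topological-minor-free graphs if it has finite integer index (FII). They asked whether this extends to larger classes.

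Throughout, a *linear kernel* has O(k+1) vertices. CMSO is counting monadic second-order logic with vertex and edge sets. For a class 𝒫, the problem 𝒫-Deletion asks for a set S of at most k vertices with G−S ∈ 𝒫.

### Previous results

Kim et al. [2] simplified the proof in [1]. To my knowledge, the best results since then are as follows.

* **Graph classes.** Topological-minor-free classes remain the most general ones for which the theorem is known. Bertram, Haun, Jensen and Korhonen [4] made it dynamic, and showed that no other *subgraph-closed* class has the underlying linear protrusion decompositions. Gajarský et al. [5] reach bounded expansion, but need G−X to have bounded treedepth. Linear kernels for certain minor-deletion problems are known on graphs excluding an induced star [6].
* **Problems without FII.** Sharma and Włodarczyk [7] gave a linear kernel on H-topological-minor-free graphs for 𝒫-Deletion when 𝒫 is *minor-closed* and has bounded treewidth.
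* **Dependence on H.** The bounds in [1,2] are at least exponential in |V(H)|. On general graphs, Fomin, Lokshtanov, Misra and Saurabh [8] gave a polynomial kernel, again for minor-closed 𝒫 of bounded treewidth.

### New results

Two vertex sets are *anticomplete* if they are disjoint and no edge joins them.

**Definition.** A *d-web* in G consists of:

* a nonempty set X ⊆ V(G);
* a simple graph L on X of minimum degree at least d;
* pairwise anticomplete connected sets B_f ⊆ V(G)∖X, one for each f ∈ E(L), such that both ends of f have a neighbour in B_f.

The graph L need not be a subgraph of G, and further edges of G at X are unrestricted. The *web number* web(G) is the largest d for which G has a d-web (0 for the empty graph).

**Theorem 1.** *Let 𝒢 be a hereditary class on which at least one problem has FII, for example any hereditary CMSO-definable class. The following are equivalent.*

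*(i) 𝒢 has bounded web number.*

*(ii) Every treewidth-bounding problem with FII on 𝒢 has a linear kernel on 𝒢.*

The assumption that some problem has FII only prevents (ii) from being vacuous. Neither direction uses a complexity assumption.

**Theorem 2.** *Let 𝒢 and 𝒫 be hereditary CMSO-definable classes, where 𝒢 has bounded web number. If 𝒫-Deletion is treewidth-bounding on 𝒢, then it has a linear kernel on 𝒢.*

**Theorem 3.** *Let 𝒫 be a hereditary CMSO-definable class of bounded treewidth. The algorithms and constants below depend only on 𝒫.*

*(a) Suppose 𝒫 is minor-closed. Given any instance (G,k) of 𝒫-Deletion, a polynomial-time algorithm correctly rejects it or outputs an equivalent instance (G′,k) with*

$$|V(G')|\le (\mathrm{web}(G)+2)^{O(1)}\,(k+1).$$

*For every h, if G is K_h-topological-minor-free, then so is G′, and G′ has h^{O(1)}(k+1) vertices and edges.*

*(b) Whether or not 𝒫 is minor-closed, 𝒫-Deletion has a polynomial kernel on general graphs. It also has a polynomial-time reduction to a fixed language in NP that maps K_h-topological-minor-free instances to h^{O(1)}(k+1)·log(k+2) bits.*

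Theorem 1 contains the theorem of [1,2], and Theorem 2 contains the linear kernel of [7]. Theorem 3(a) is a single kernel that is linear on K_h-topological-minor-free graphs and polynomial on all graphs. Theorem 3(b) extends the kernel of [8] from minor-closed to hereditary CMSO-definable classes.

Unless NP ⊆ coNP/poly, the exponent in Theorem 3(a) must depend on 𝒫 [9]. Under the same assumption its bound cannot hold for all problems in Theorem 1, since Connected Vertex Cover has no polynomial kernel [10].

For a simple new case of Theorem 2, let 𝒫 consist of all forests and all disjoint unions of cliques of size at most three. This class is not minor-closed. The optimum on aK₃+bP₃ is min(a,b), so the problem does not have FII.

### Classes of bounded web number

A web contains a subdivision of L, so web(G) ≤ tw(G). The web number is also bounded in each of the following classes.

1. **K_h-topological-minor-free graphs.** For an absolute constant β, average degree βh² forces a subdivision of K_h [12]. Hence web(G) < βh².
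2. **Graphs with no induced K_{1,r},** including line graphs and unit disk graphs. Each vertex of X in a d-web is the centre of an induced K_{1,d}, so web(G) < r.
3. **Map graphs.** Here V(G) is one side of a planar bipartite graph M, and adjacency means having a common neighbour in M. The sets N_M[B_f] are connected, disjoint and avoid X. Thus L is planar and web(G) ≤ 5.
4. **Squares of K_h-topological-minor-free graphs M.** The sets N_M[B_f] are again connected and disjoint, so at most |X| of them meet X. Deleting the corresponding edges of L leaves a topological minor of M. Hence web(G) < βh²+2.
5. **Graphs with no K_r subgraph and no K_{r,r} induced minor.** Contract every B_f in the subgraph induced by a web. The resulting graphs have no K_{r+1} and no induced subdivision of K_{r,r}, so they have bounded expansion [13]. They contain the 1-subdivision of L, so L has bounded average degree.

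The gain already occurs for sparse graphs. Draw K_h with simple crossings and turn the crossings into vertices. Subdivide the edges into long paths so that the original vertices and the crossings lie on opposite sides of a bipartition. The resulting map graph on the side of the original vertices is 4-degenerate and contains a subdivision of K_h.

The class {G : web(G) ≤ w} is hereditary and CMSO-definable: a web is described by X, the union of the sets B_f, and two attaching edges for each B_f. Problems with FII on all graphs therefore have FII on this class. Examples are Feedback Vertex Set, Edge Dominating Set and Connected Vertex Cover [3]. Their instances from any class above reduce to O(k) vertices. The output has bounded web number, and stays in the given class if that class is hereditary and CMSO-definable.

### Ideas taken from earlier work

Section 3 adapts the decomposition of [2], and Section 4.1 is standard protrusion replacement [3]. The balanced decompositions of Section 5 abstract the "dichotomy property" of [7]. Section 6 uses the near-protrusion and well-quasi-ordering ideas of [8], and linear-algebraic marking in the style of Jansen and de Kroon [11]. As in [1,2,8], the algorithms contain finite hard-wired tables.

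## 2. Preliminaries

Graphs are finite and simple. A problem on 𝒢 is a set Π of pairs (G,k) with G ∈ 𝒢 and k an integer. Pairs with k < 0 are no-instances. A linear kernel on 𝒢 maps (G,k) in polynomial time to an equivalent instance (G′,k′) with G′ ∈ 𝒢 and with |V(G′)| and k′ at most O(k+1). To *reject* is to output a fixed no-instance.

An *r-boundaried graph* A has r numbered boundary vertices. The other vertices form its *interior*, whose treewidth is denoted tw°(A). The graph A⊕D is obtained by identifying equally numbered boundary vertices of A and D. For disjoint Y,Q ⊆ V(G), let G⟨Y,Q⟩ be G[Y∪Q] without the edges inside Q. Its boundary is Q, numbered by a fixed order of V(G).

Two r-boundaried graphs A,A′ ∈ 𝒢 are *Π-equivalent* if there is an integer offset c such that, for all D and k,

* A⊕D ∈ 𝒢 if and only if A′⊕D ∈ 𝒢;
* (A⊕D,k) ∈ Π if and only if (A′⊕D,k+c) ∈ Π.

The problem has *FII on 𝒢* if there are finitely many equivalence classes for each r.

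For a class 𝒫, write A ⊑ A′ if A′⊕D ∈ 𝒫 implies A⊕D ∈ 𝒫 for all D. The equivalence classes of this preorder are the *𝒫-types*. They are partially ordered by ⊑, and gluing is well defined on them.

Throughout, t is a fixed treewidth bound and **s = t+1**. We use the following known facts.

**(F1)** [3,14,15] A CMSO-definable class has finitely many types for each boundary size. Finding an optimal tree decomposition and testing a CMSO sentence are fixed-parameter tractable in the treewidth and the sentence. In particular, types of bounded-treewidth graphs can be computed in polynomial time, by gluing on finitely many fixed test graphs.

**(F2)** (Least-common-ancestor closure, see [8].) If tw(A) ≤ t and Z ⊆ V(A), one can find in polynomial time a set Z′ ⊇ Z with |Z′| ≤ 2s|Z| such that every component of A−Z′ has at most 2s neighbours.

**(F3)** [16] A smallest set X with tw(G−X) ≤ t can be approximated within a constant factor in deterministic polynomial time.

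**(F4)** [17] A graph of average degree at least 4d has a d-connected subgraph.

**(F5)** [18] Graphs with vertex labels from a finite set are well-quasi-ordered by the following relation: A₀ ≼ A if A contains a minor model of A₀ in which the branch set of every vertex v contains a vertex with the label of v.

**(F6)** [19] If a hereditary class 𝒫 contains infinitely many graphs and omits infinitely many, then 𝒫-Deletion is NP-hard.

The *linkage data* of a boundaried graph A consist of two items. The first is the graph induced on its boundary. The second is the set of simple graphs on the boundary whose edges can be realized by internally disjoint paths, each having at least one internal vertex and all its internal vertices in the interior of A. There are finitely many possibilities for each boundary size.

**Lemma 4.** *Let A,D be r-boundaried, and let A⊕D contain a subdivision of a simple graph L with branch vertex set X.*

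*(a) If X ⊆ V(D) and A′ has the same linkage data as A, then A′⊕D contains a subdivision of L with branch vertex set X. Subdivided edges remain subdivided.*

*(b) If L is d-connected and d > r, then X ⊆ V(D) or X ⊆ V(A). In the second case tw°(A) ≥ d−r.*

*Proof.* (a) The subdivision passes through the interior of A in paths between distinct boundary vertices. No two of these paths have the same ends, since every cycle of the subdivision contains at least three branch vertices. Replace them by the corresponding paths of A′.

(b) Any two branch vertices are joined by d internally disjoint paths, so the boundary does not separate them. If X ⊆ V(A), then L is a minor of A with its boundary made a clique. Hence d ≤ tw(L) ≤ tw°(A)+r. ∎

## 3. Decompositions

A *decomposition* (R;Y₁,…,Y_ℓ) of G partitions V(G) into a *root* R and pairwise anticomplete, possibly empty *parts* Y_i, with tw(G−R) ≤ t. Its *size* is |R|+ℓ, and its *boundary* is max |N(Y_i)|.

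An *a-refinement* is a decomposition with root R′ ⊇ R in which every part lies in an old part and has at most a neighbours in R′∖R. Its boundary exceeds the old one by at most a.

All constructions in this section take polynomial time.

**Lemma 5.** *Let web(G) ≤ w and R ⊆ V(G).*

*(a) At most w|R| components of G−R have more than w+1 neighbours.*

*(b) Suppose each component has at most b neighbours. Without knowing w, one can group the components into at most (w+1)|R|+1 sets, each with at most max(b,w+1) neighbours.*

*Proof.* Start with the edgeless graph L on R and process the components in turn. If a component has two neighbours not yet adjacent in L, join one such pair and call the component *used*.

A subgraph of L of minimum degree greater than w would give a (w+1)-web. So we can compute an ordering of R in which each vertex has at most w later L-neighbours. In particular, at most w|R| components are used. The neighbourhood of an unused component is a clique of L, and so has size at most w+1. This proves (a).

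For (b), each used component forms its own group. Group the unused components by their earliest neighbour, with one more group for those without neighbours. The group of v has neighbours only among v and its later L-neighbours. ∎

**Lemma 6.** *Take a decomposition with root R and size α, and a set Z ⊆ V(G)∖R. Suppose every component of G−R−Z has at most a neighbours in Z, where a ≥ s. Then there is an a-refinement with root R∪Z and size at most α+(s+1)|Z|.*

*Consequently, every set Z ⊆ V(G)∖R lies in the root of a 2s-refinement of size α+O(|Z|).*

*Proof.* Apply Lemma 5(b) to each G[Y_i], whose web number is at most t, with the set Z∩Y_i. For the last statement, first apply (F2) to G−R. ∎

**The cutting procedure.** Let tw(A) ≤ t. Fix a rooted tree decomposition of width at most t in which every node has at most two children. Let V_u be the union of the bags in the subtree at u. Suppose some vertex sets are called *heavy*, where supersets of heavy sets are heavy and ∅ is not.

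Start with Ω = V(A) and Z₀ = ∅. While Ω is heavy, choose a lowest node u such that V_u∩Ω is heavy. Call V_u∩Ω a *piece*, remove it from Ω, and add the bag of u to Z₀.

The bag of u separates the subtrees of its children from each other and from the rest of A. Thus, after p steps:

**(C1)** |Z₀| ≤ sp, the pieces are disjoint, and the sets W∖Z₀, for W a piece, are pairwise anticomplete.

**(C2)** If Ω is no longer heavy, then V(A)∖Z₀ is the union of at most 2p+1 pairwise anticomplete sets that are not heavy.

In (C2), each piece contributes one set per child of its node, and Ω contributes one more.

**Lemma 7.** *Let web(G) ≤ w with w ≥ 1, and let tw(G−X) ≤ t. Given G and X, one can find a decomposition of size O(w²|X|)+1 and boundary at most w+1+2s. The implicit constant depends only on t.*

*Proof.* For w′ = 1,2,…, run the cutting procedure on G−X, calling a set heavy if it has a connected subset with more than w′+1 neighbours in X. Stop at the first w′ that produces p ≤ sw′|X| pieces.

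This happens no later than w′ = w. Indeed, for w′ = w, choose such a connected subset in each piece. Contracting these subsets gives a minor of G−X, which is s-colourable. So at least p/s of them are pairwise anticomplete. Lemma 5(a), applied to the subgraph induced by X and these sets, gives p/s ≤ w|X|.

Enlarge Z₀ to Z′ by (F2) in G−X, and put R = X∪Z′. Then |R| ≤ (1+2s³w)|X|. By (C2), each component of G−R has at most w+1+2s neighbours. Apply Lemma 5(b). ∎

## 4. Proof of Theorem 1

### 4.1 Bounded web number gives linear kernels

Let 𝒢 have web number at most w, where w ≥ 1. Let Π be treewidth-bounding, with treewidth bound t, and have FII on 𝒢. Put r = w+1+3s.

Every Π-equivalence class has a representative such that replacing any member by it does not increase the parameter. If no member occurs in a yes-instance, take any member and offset zero. Otherwise fix D such that {k : (A⊕D,k) ∈ Π} is nonempty for the members A of the class. Let λ(A) ≥ 0 be the least element of this set. The offset from A to A′ is λ(A′)−λ(A), so a member minimizing λ works.

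Let q bound the interior sizes of the representatives with boundary size at most r. Apply this rule exhaustively:

> If W ⊆ V(G) satisfies q < |W| ≤ 2q+s and |N(W)| ≤ r, replace G[W∪N(W)], with boundary N(W), by its representative, and adjust k.

The replaced graph lies in 𝒢 by heredity and has constant size. So the rule can be implemented by brute force and a finite table. It preserves the answer and membership in 𝒢, decreases |V(G)|, and does not increase k.

Consider a reduced yes-instance. Lemma 7 gives a decomposition of size O(k+1) and boundary at most r−s. We claim that each part Y has at most q vertices.

Suppose not, and take a rooted binary tree decomposition of G[Y] of width at most t. Let W_u consist of the vertices occurring only in the subtree at u. Choose a lowest u with |W_u| > q. Then |W_u| ≤ 2q+s, and N(W_u) lies in the union of N(Y) and the bag of u. The rule applies, a contradiction.

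Thus reduced yes-instances have O(k+1) vertices. We reject larger reduced instances and those with negative parameter.

### 4.2 Unbounded web number rules out the meta-theorem

Suppose 𝒢 has unbounded web number. We construct a problem Π_I with FII for every set I of positive integers, and then choose I by diagonalization.

Put n₀ = 0. For i = 1,2,…, let d_i = n_{i−1}+2i. Take a 4d_i-web in a member of 𝒢. By (F4), its graph L has a d_i-connected subgraph L_i. Let n_i = |V(L_i)|, so n_i > d_i.

For each f = xy ∈ E(L_i), take a shortest path in B_f from a neighbour of x to a neighbour of y. Let G_i ∈ 𝒢 be induced by V(L_i) and these paths. Then G_i−V(L_i) is a forest.

Let ℱ_i be the class of graphs G containing a subdivision of L_i such that every edge is subdivided at least once and the branch vertex set X leaves G−X a forest. Call X a *witness*. The class ℱ_i is CMSO-definable and contains G_i. Every G ∈ ℱ_i satisfies

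$$n_{i-1}+1< d_i\le \mathrm{tw}(G)\le n_i+1,\qquad |V(G)|\ge n_i+d_in_i/2> i\,n_i. \tag{1}$$

In particular, the classes ℱ_i are disjoint. Define

$$\Pi_I=\{(G,k): G\in\mathcal G,\text{ and } G\in\mathcal F_i \text{ and } k\ge n_i\text{ for some } i\in I\}.$$

This problem is treewidth-bounding with t = 1.

**Claim.** *Π_I has FII on 𝒢 for every I.*

*Proof.* Fix a boundary size r. Write A ∼ A′ if they have the same linkage data and, for every boundary subset Z, the graphs A−Z and A′−Z have the same type with respect to the class of forests. This relation has finitely many classes. By Lemma 4(a):

(∗) If A⊕D ∈ ℱ_i has a witness contained in one side, then the other side can be replaced by any ∼-equivalent graph without leaving ℱ_i.

Call A *wide* if tw°(A) > n_r+1, and *narrow* otherwise. Suppose A⊕D ∈ ℱ_i with witness X. By Lemma 4(b), one of three cases holds.

* i ≤ r. Then A is narrow by (1).
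* i > r and X ⊆ V(D). Then the interior of A is a forest, so A is narrow.
* i > r and X ⊆ V(A). Then n_{i−1}+1 < d_i−r ≤ tw°(A) ≤ n_i+1, so A is wide.

Since some problem has FII on 𝒢, the r-boundaried graphs in 𝒢 have finitely many 𝒢-types. We compare only graphs of the same 𝒢-type.

Let A ∼ A′ be narrow, with the same ℱ_i-type for each i ≤ r. By the case list and (∗), A⊕D ∈ ℱ_i if and only if A′⊕D ∈ ℱ_i, for all i and D. So A and A′ are Π_I-equivalent with offset zero. The narrow graphs therefore fall into finitely many classes.

For wide A, let i(A) be the unique i with n_{i−1}+1 < tw°(A) ≤ n_i+1. The graph A⊕D can belong to ℱ_i only for i = i(A), and only with a witness inside A. By (∗), whether it does depends only on the ∼-class of D. Thus there is a set Σ(A) of ∼-classes, empty if i(A) ∉ I, such that

$$(A\oplus D,k)\in\Pi_I\iff A\oplus D\in\mathcal G,\quad [D]\in\Sigma(A),\quad k\ge n_{i(A)}.$$

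Wide graphs A,A′ with Σ(A) = Σ(A′) are equivalent with offset n_{i(A′)}−n_{i(A)}. There are finitely many possibilities for Σ(A). ∎

Enumerate all clocked polynomial-time algorithms as M₁,M₂,…, each appearing infinitely often. Define I recursively. Put i ∈ I exactly when M_i, on input (G_i,n_i), outputs a pair (G′,k′) with

$$|V(G')|\le i\,n_i\quad\text{and}\quad (G',k')\notin\Pi_{I\cap\{1,\dots,i-1\}}.$$

By (1), a graph with at most i·n_i vertices lies in no ℱ_j with j ≥ i. For such an output, membership in Π_I therefore agrees with membership in Π_{I∩{1,…,i−1}}. Also, (G_i,n_i) ∈ Π_I if and only if i ∈ I.

So whenever M_i maps (G_i,n_i) to an instance with at most i·n_i vertices, it changes the answer. A linear kernel would equal M_i for arbitrarily large i, and would eventually meet this size bound. Hence Π_I has no linear kernel. This proves Theorem 1. ∎

If 𝒢 is CMSO-definable, this counterexample can be taken to be fixed-parameter tractable. The graphs G_i and L_i can be found by exhaustive search, so I is decidable. Reject if tw(G) > k+1, and otherwise use (F1) for 𝒢 and the finitely many ℱ_i with n_i ≤ k.

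## 5. Removing finite integer index

In Sections 5 and 6, 𝒫 is a nonempty hereditary CMSO-definable class of treewidth at most t, and k ≥ 0. "Type" means 𝒫-type. A *solution* of G is a set S with G−S ∈ 𝒫.

The types with empty boundary form a finite commutative monoid under disjoint union +. Let m be its size. Heredity gives e ⊑ e+e′ for all e,e′. Writing [A] for the type of A, define

$$\mathcal P_e=\{A: e+[A]=e\}.$$

This class contains the empty graph and is closed under disjoint union. It is also hereditary: if A′ is an induced subgraph of A ∈ 𝒫_e, then e ⊑ e+[A′] ⊑ e+[A] = e.

Call a decomposition *balanced* (for k) if, for every e, the number of parts Y with G[Y] ∉ 𝒫_e is either zero or greater than k+m. This depends only on the types of the parts.

**Lemma 8.** *A decomposition of size α has a balanced 2ms-refinement of size α+O(k+1), computable in polynomial time.*

*Proof.* We first show the following, for a constant c depending on t. Given A with tw(A) ≤ t, a type e and K ≥ 1, one can find Z with |Z| ≤ cK such that:

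* each component of A−Z has at most 2s neighbours in Z;
* either none, or at least K, of these components lie outside 𝒫_e.

Put θ = 4s². Call W heavy if A[W] cannot be brought into 𝒫_e by deleting at most θ vertices. This is testable in polynomial time by (F1). Run the cutting procedure for at most 2K steps.

If Ω ceases to be heavy, then by (C2) we reach 𝒫_e by deleting Z₀ and at most (4K+1)θ further vertices. Enlarge this deletion set by (F2) to obtain Z.

Otherwise there are 2K pieces. Enlarge Z₀ to Z by (F2), so |Z| ≤ θK. At least K pieces W contain at most θ vertices of Z. For each of them, A[W∖Z] has a component outside 𝒫_e. It is a component of A−Z, because Z₀ separates W∖Z₀ from the rest of A. This proves the statement.

List the types as e₁,…,e_m and let K_j = (c+1)^{m−j}(k+m+1). Starting with A = G−R, apply the statement successively to (e_j,K_j), deleting the resulting set each time.

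If round j leaves no component outside 𝒫_{e_j}, this remains true by heredity. Otherwise, each later deleted vertex affects only one component. So the number of components outside 𝒫_{e_j} that survive intact is at least

$$K_j-c\sum_{i>j}K_i=k+m+1.$$

In total we delete O(k+1) vertices, and each remaining component has at most 2ms neighbours among them. Apply Lemma 6. Finally, for each e that has components outside 𝒫_e, make k+m+1 of them separate parts. ∎

**Lemma 9.** *Take a balanced decomposition of G and a minimum solution S with |S| ≤ k. If |N(Y)∖S| ≤ b for every part Y, then |S∩Y| ≤ mb for every part Y.*

*Proof.* Fix a part Y. Start with e the type of the empty graph. As long as possible, select a new part Y′ ≠ Y that avoids S and satisfies G[Y′] ∉ 𝒫_e, and replace e by e+[G[Y′]]. Each step strictly increases e, so at most m−1 parts are selected.

At the end, every part outside 𝒫_e is Y, is selected, or meets S. There are at most k+m such parts. By balance there are none, so G[Y] ∈ 𝒫_e.

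Obtain S′ from S∖Y by adding N(Y) and the neighbourhoods of the selected parts. The graph G−(S′∪Y) is an induced subgraph of G−S, so it lies in 𝒫. The selected parts form a union of its components, of type e. Since e+[G[Y]] = e, adding G[Y] disjointly keeps the graph in 𝒫. Hence S′ is a solution, and

$$|S|\le |S'|\le |S|-|S\cap Y|+mb.\qquad∎$$

For a boundaried graph A, define its *table* tab_j(A) as follows. It is the set of pairs (i,σ), with 0 ≤ i ≤ j and σ a type, such that A−T ⊑ σ for some set T of at most i interior vertices.

For fixed j and boundary size there are finitely many tables. They are computable in polynomial time on graphs of bounded treewidth. The definition gives:

**Exchange principle.** Suppose tab_j(A) ⊆ tab_j(A′) and (A−T)⊕D ∈ 𝒫, where T is interior and |T| ≤ j. Then (A′−T′)⊕D ∈ 𝒫 for some interior set T′ with |T′| ≤ |T|.

**Lemma 10.** *Fix b and a CMSO-definable class 𝒢. Given k and G ∈ 𝒢 with a decomposition of size α and boundary at most b, one can compute in polynomial time an equivalent instance (G′,k) of 𝒫-Deletion with G′ ∈ 𝒢 and O(α+k+1) vertices. For every h, G′ contains a subdivision of K_h only if G does.*

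*Proof.* Apply Lemma 8 and put b′ = b+2ms. Consider boundaried graphs A with at most b′ boundary vertices, no edges inside the boundary, and tw°(A) ≤ t. The *signature* of A consists of:

* its boundary size and the type of its interior;
* tab_{mb′}(A−Z) for every boundary subset Z;
* its 𝒢-type and its linkage data;
* its type with respect to the K_h-topological-minor-free graphs, for each h ≤ t+b′+1.

There are finitely many signatures, and they are computable in polynomial time by (F1). Fix a representative of each. For every part Y, replace G⟨Y,N(Y)⟩ by its representative. The result G′ lies in 𝒢 and has O(α+k+1) vertices.

Both G and G′ now have balanced decompositions of boundary at most b′. By Lemma 9, a minimum solution of size at most k in either graph has at most mb′ vertices in each part. Keep its root vertices, and apply the exchange principle to one part at a time, with Z the deleted boundary vertices. This gives a solution of the other graph that is no larger.

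It remains to check that a single replacement creates no subdivision of K_h. For h ≤ t+b′+1 this follows from the signature. For larger h, Lemma 4(b) shows that no branch vertex lies in the new interior. Lemma 4(a) then transfers the subdivision to the graph before the replacement. ∎

**Proof of Theorem 2.** Since 𝒢 is hereditary, replacing 𝒫 by 𝒫∩𝒢 does not change the problem on 𝒢. Treewidth-bounding, applied with k = 0, shows that this class has treewidth at most some t. If it is empty, the problem is trivial.

By (F3), either reject or find X with |X| = O(k) and tw(G−X) ≤ t. Lemma 7 gives a decomposition of size O(k+1) and constant boundary. Apply Lemma 10. ∎

## 6. Polynomial dependence on the web number

Now G is arbitrary. Put w = web(G)+2. All implicit constants depend only on 𝒫, and the algorithm never needs to know w.

The constant in Lemma 10 grows rapidly with the boundary, so we cannot apply it to parts with Θ(w) neighbours. Instead, we use Lemma 9 to bound the solution inside each part by O(w). This local bound replaces k in the flow and marking arguments below.

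### 6.1 Cells and tame solutions

**Step 1.** By (F3), reject or find X with |X| = O(k) and tw(G−X) ≤ t. Lemmas 7 and 8 give a balanced decomposition (R;Y₁,…,Y_ℓ) of size w^{O(1)}(k+1) and boundary b = O(w). Put κ = mb.

**Step 2.** Start with an empty vertex set Z and an empty edge set E₀. For every i and every two distinct x,y ∈ N(Y_i), apply Menger's theorem in G[Y_i] to the neighbours of x and the neighbours of y.

* If there are κ+s+1 disjoint paths, choose that many. For each, put into E₀ the two edges that extend it to an x–y path.
* Otherwise, add to Z a set of at most κ+s vertices of Y_i meeting all such paths.

Both Z and E₀ have size w^{O(1)}(k+1).

**Step 3.** Apply Lemma 6 to Z, and then Lemma 8. This gives a balanced 2(m+1)s-refinement (U;Γ₁,…,Γ_p) with R∪Z ⊆ U. It has size w^{O(1)}(k+1) and boundary O(w).

Call the components of G−U *cells*. Put c₀ = (2m+3)s and c₁ = mc₀. A set S is *tame* if:

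**(T1)** |S∩Γ_j| ≤ κ for every j;

**(T2)** |N_G(C)∖S| ≤ c₀ for every cell C;

**(T3)** |S∩C| ≤ c₁ for every cell C.

A *thinning* of G is obtained by deleting some edges between R and V(G)∖U, none of them in E₀. In particular, G is a thinning of itself.

**Lemma 11.** *If S is a minimum solution of a thinning G° and |S| ≤ k, then S is tame.*

*Proof.* Thinning does not change G−R, so both decompositions are balanced in G°. Lemma 9 gives |S∩Y_i| ≤ κ for every i. This implies (T1).

Let C ⊆ Y_i be a cell, and let x,y be distinct vertices of (N_G(C)∩R)∖S. Since C is connected and avoids Z, the first case of Step 2 occurred for i,x,y. Thus G°−S contains s+1 internally disjoint x–y paths.

Fix a tree decomposition of G°−S of width at most t. The vertices x,y share a bag, since otherwise at most s other vertices would separate them. By the Helly property of subtrees, all of (N_G(C)∩R)∖S lies in one bag. Also, C has at most 2(m+1)s neighbours in U∖R. This proves (T2).

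Finally, the decomposition with root U whose parts are the individual cells is balanced, since every part outside 𝒫_e contains a cell outside 𝒫_e. Lemma 9 and (T2) give (T3). ∎

### 6.2 Marking few cells

**Lemma 12.** *One can mark w^{O(1)}(k+1) cells in polynomial time so that the following holds. Let Ĝ be the subgraph of G induced by U and the marked cells. Every tame solution S ⊆ V(Ĝ) of Ĝ is a solution of G.*

*Proof.* Let μ bound the number of types for each boundary size at most c₀. Fix a part Γ = Γ_j, a set Q ⊆ N(Γ) with |Q| ≤ c₀, and a type σ. Consider the cells C ⊆ Γ for which G⟨C,Q⟩ has type σ. To each assign the polynomial

$$f_{C,Q}=\sum_{\substack{J\subseteq N(C)\setminus Q\\ |J|\le c_0}}\ \prod_{v\in J}z_v\qquad\text{over }\mathbb F_2.$$

These polynomials lie in a space of dimension at most (|N(Γ)|+1)^{c₀}.

Perform κ+μ rounds. In each round, consider the cells not yet chosen for this triple (Γ,Q,σ). Choose and mark a subfamily whose polynomials form a basis of the span of their polynomials. Over all triples, this marks w^{O(1)} cells in each Γ.

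Let S be a tame solution of Ĝ. Set z_v = 0 for v ∈ S and z_v = 1 otherwise. By (T2),

$$f_{C,Q}(z)=2^{|N(C)\setminus(Q\cup S)|}\bmod 2.$$

So f_{C,Q}(z) = 1 exactly when N(C)∖S ⊆ Q.

Add the unmarked cells to Ĝ−S one at a time. We show that the graph stays in 𝒫. Let C ⊆ Γ be the next cell, let Q = N(C)∖S, and let σ be the type of G⟨C,Q⟩.

We have f_{C,Q}(z) = 1, and f_{C,Q} lies in the span of each of the κ+μ bases chosen for (Γ,Q,σ). Each basis therefore supplies a cell C′ with N(C′)∖S ⊆ Q. These cells are distinct, and by (T1) at least μ of them avoid S. The current graph thus has the form

$$A_1\oplus\dots\oplus A_\mu\oplus D,$$

glued along Q, where each A_i has type σ.

Let σ^j denote the j-fold gluing of σ, with σ⁰ the type of the edgeless boundary. Heredity gives σ⁰ ⊑ σ¹ ⊑ σ² ⊑ ⋯. There are at most μ types, so two consecutive terms among σ⁰,…,σ^μ agree. The sequence is constant from then on, and σ^{μ+1} = σ^μ. Hence adding C preserves membership in 𝒫. ∎

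The intersection of a tame set with V(Ĝ) is tame, because neighbours of cells lie in U. Lemmas 11 and 12, with heredity, therefore give

$$(G,k)\text{ is a yes-instance}\iff \hat G\text{ has a tame solution of size at most }k. \tag{2}$$

Here tameness still refers to all cells of G.

### 6.3 Proof of Theorem 3(b)

Encode the following data:

* k, κ and G[U];
* for each j, the list of (c₀+1)-subsets of N(Γ_j) contained in the neighbourhood of some cell of Γ_j;
* for each marked cell C, the index of its part Γ_j, the set N(C), and tab_{c₁}(G⟨C,Q⟩) for all Q ⊆ N(C) with |Q| ≤ c₀.

A *certificate* consists of a set S₀ ⊆ U meeting every listed subset and, for each marked cell C, a pair (i_C,σ_C) from its table for Q = N(C)∖S₀. We require that:

* the numbers i_C sum to at most κ within each Γ_j;
* |S₀|+Σ_C i_C ≤ k;
* gluing fixed representatives of the types σ_C to G[U]−S₀, along the respective sets Q, gives a graph in 𝒫.

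Meeting the listed subsets is exactly (T2). By the definition of tables, a certificate exists if and only if Ĝ has a tame solution of size at most k. A certificate can be checked in polynomial time by (F1), first testing that the glued graph has treewidth at most t. By (2), we have a reduction to a fixed language in NP.

Apart from G[U], the encoding has w^{O(1)}(k+1)·log(k+2) bits. If G is K_h-topological-minor-free, then w = O(h²) and G[U] has O(h²|U|) edges. This gives the stated number of bits.

For arbitrary G not rejected in Step 1, we have web(G) ≤ tw(G) ≤ |X|+t = O(k+1). So the encoding has length polynomial in k. If 𝒫 is infinite, (F6) supplies a polynomial-time reduction back to 𝒫-Deletion, which gives a polynomial kernel. If 𝒫 is finite, yes-instances already have at most k+O(1) vertices. ∎

### 6.4 Proof of Theorem 3(a)

Now assume that 𝒫 is minor-closed, and write tab for tab_{c₁}. For a set W of interior vertices of A, obtain A_W by deleting every edge from the boundary to an interior vertex outside W.

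**Lemma 13.** *There is a constant c₂ with the following property. Every A with at most c₀ boundary vertices and no edges inside the boundary has an interior set W with |W| ≤ c₂ and tab(A_W) ⊆ tab(A).*

*Proof.* Fix the boundary size. View A as its interior, with each vertex labelled by its set of boundary neighbours, and order such graphs by (F5).

If A₀ ≼ A, then tab(A) ⊆ tab(A₀). Indeed, given an interior set T of A, let T₀ consist of the vertices whose branch sets meet T. Then |T₀| ≤ |T|, and (A₀−T₀)⊕D is a minor of (A−T)⊕D for every D.

By (F5), the graphs with a given table have finitely many minimal elements. There are finitely many tables. So for some constant c₂, every A has a graph A₀ ≼ A with the same table and at most c₂ interior vertices.

Form W by choosing a correctly labelled vertex from each branch set of a model of A₀. Then A₀ ≼ A_W, and hence tab(A_W) ⊆ tab(A₀) = tab(A). ∎

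For each marked cell C and each Q ⊆ N(C) with |Q| ≤ c₀, find by brute force such a set W(C,Q) for G⟨C,Q⟩.

Define a thinning G° as follows. Of the edges between R and V(G)∖U, keep only those in E₀ and those joining Q to W(C,Q) for one of these pairs (C,Q).

The graph G°⟨C,Q⟩ contains G⟨C,Q⟩_{W(C,Q)} as a spanning subgraph. Since 𝒫 is closed under subgraphs,

$$\mathrm{tab}(G^\circ\langle C,Q\rangle)\subseteq \mathrm{tab}(G\langle C,Q\rangle). \tag{3}$$

**The instances (G,k) and (G°,k) are equivalent.** Every solution of G is a solution of its subgraph G°. Conversely, let S be a minimum solution of G° with |S| ≤ k. It is tame by Lemma 11.

Discard the unmarked cells from both G° and S. For each marked cell C in turn, put Q = N_G(C)∖S and apply the exchange principle with (3). This restores the edges of G at C and replaces S∩C by a set that is no larger. The set S∩U never changes, so tameness is preserved. We end with a tame solution of Ĝ of size at most k. By Lemma 12 it is a solution of G.

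**Reducing G°.** Every neighbour of R in G° lies in U, is an end of an edge in E₀, or lies in some W(C,Q). Thus

$$|R|+|N_{G^\circ}(R)|\le w^{O(1)}(k+1).$$

Apply Lemma 6 to the one-part decomposition (R;V(G)∖R) of G° and the set N_{G°}(R). No part of the resulting refinement has a neighbour in R. So this decomposition has size w^{O(1)}(k+1) and boundary at most 2s, independently of w.

Apply Lemma 10 with b = 2s and 𝒢 the class of all graphs. It gives an equivalent instance (G′,k) with w^{O(1)}(k+1) vertices.

If G is K_h-topological-minor-free, then so are G° and G′. In that case w = O(h²), and G′ has average degree O(h²). Hence G′ has h^{O(1)}(k+1) vertices and edges. ∎
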